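# Space-Optimal Streaming Algorithms for Correlation Clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study single-pass algorithms for Correlation Clustering on complete graphs whose space bound also covers post-processing. In dynamic streams, the best known ratio in polynomial time and near-linear total space is $3+\varepsilon$. Dong, Jiang, Li and Peng improved it to $\min\{2.06\beta,3\}+\varepsilon$ using a predictor of quality $\beta\ge1$. We give a $1.387$-approximation that needs no predictor and uses $O(n\log^2 n)$ bits in total. In insertion-only streams we obtain the same ratio with $O(n\log n)$ bits. We prove that both space bounds are optimal for every constant approximation ratio. The ratio is that of the best known offline algorithm, due to García-Soriano and Schohn. Our main tool is a surrogate graph that can be built from the stream, has a description of $O_\varepsilon(n)$ words, and preserves approximation ratios up to a factor $1+\varepsilon$.

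## 1 Introduction

Correlation Clustering asks for the partition of a set of objects that best fits pairwise judgments of similarity. The input is a complete graph on $n$ vertices whose edges are split into a positive set $E^+$ and a negative set $E^-$. We seek a partition $\mathcal C$, with any number of clusters, that minimizes
$$\operatorname{cost}_G(\mathcal C):=|\{uv\in E^+:\mathcal C(u)\ne\mathcal C(v)\}|+|\{uv\in E^-:\mathcal C(u)=\mathcal C(v)\}|,$$
where $\mathcal C(v)$ is the cluster of $v$.

The problem goes back to Bansal et al. [BBC04] and is APX-hard [CGW05]. Its approximation ratio was lowered to $3$ by the Pivot algorithm [ACN08], to $2.06$ by rounding the metric LP [CMSY15], and then below $2$ [CLN22, CLLN23]. Cao et al. [CCL+24] introduced the *cluster LP* and obtained $1.485+\varepsilon$; the value $1.437$ in their conference version was later corrected. The current record is $1.3865+\varepsilon$, by García-Soriano and Schohn [GS26].

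In the streaming model the positive edges arrive one at a time. An *insertion-only* stream only adds edges, and a *dynamic* stream may also delete them. For polynomial-time algorithms with $\tilde O(n)$ total space, the best known ratios are $3+\varepsilon$ in dynamic streams [CKL+24] and $1.847+\varepsilon$ in insertion-only streams [CLP+24]. Assadi et al. [AKP25] match any offline ratio with a sketch of size $\tilde O(n)$, but their post-processing uses polynomial space.

Dong et al. [DJLP25] addressed this gap with predictions. Their algorithm can query a metric whose metric-LP value is at most $\beta\cdot\mathrm{OPT}$, where $\beta\ge1$. It achieves $\min\{2.06\beta,3\}+\varepsilon$ in dynamic streams with $\tilde O(\varepsilon^{-2}n)$ total space. We show that a better ratio is possible in less space and with no predictor, and we determine the space complexity up to a constant factor.

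### 1.1 Our results

Table 1 compares our bounds with earlier ones. A word has $O(\log n)$ bits.

| Setting | Best-known tradeoffs | Our results |
|---|---|---|
| Dynamic streams | $3+\varepsilon$, $\tilde O(n)$ total space [CKL+24] | $1.3865+\varepsilon$, $O(n\log n)$ words in total, which is optimal |
| | $\min\{2.06\beta,3\}+\varepsilon$ with a predictor, $\tilde O(n)$ total space [DJLP25] | |
| | $1.3865+\varepsilon$, $\tilde O(n)$ sketch, $\operatorname{poly}(n)$ total space [AKP25, GS26] | |
| Insertion-only streams | $3+\varepsilon$, $O(n)$ words [CM23] | $1.3865+\varepsilon$, $O(n)$ words in total, which is optimal |
| | $1.847+\varepsilon$, $\tilde O(n)$ space [CLP+24] | |

*Table 1: Single-pass polynomial-time algorithms for complete graphs, for constant $\varepsilon$.*

**Theorem 1.1.** *Let $\varepsilon\in(0,1/4)$. There is a single-pass algorithm for Correlation Clustering on complete graphs in dynamic streams that, with high probability, achieves an expected $(1.3865+\varepsilon)$-approximation. It uses $\operatorname{poly}(1/\varepsilon)\cdot n\log n$ words in total, and its post-processing takes $2^{\operatorname{poly}(1/\varepsilon)}\operatorname{poly}(n)$ time.*

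As in [DJLP25], the guarantee bounds the expected cost conditioned on an event of probability $1-1/\operatorname{poly}(n)$. Fixing $\varepsilon=1/2000$ gives ratio $1.387$ with $O(n\log n)$ words. This improves the main theorem of [DJLP25] for all values of its parameters.

**Theorem 1.2.** *In insertion-only streams, an expected $(1.3865+\varepsilon)$-approximation can be computed in one pass with $\operatorname{poly}(1/\varepsilon)\cdot n$ words in total and the same post-processing time.*

Both theorems have optimal dependence on $n$.

**Theorem 1.3.** *Let $1\le\alpha\le n^{1/4}$. A single-pass algorithm that returns an $\alpha$-approximate clustering with probability at least $2/3$ needs $\Omega(n\log^2n/\log(\alpha+1))$ bits in dynamic streams and $\Omega(n\log n)$ bits in insertion-only streams.*

By Markov's inequality, these bounds extend to constant expected ratios. They also hold for learning-augmented algorithms that keep their ratio under arbitrary predictions, since one can supply a fixed predictor.

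Our reduction works with any offline algorithm.

**Theorem 1.4.** *Suppose an offline algorithm has expected ratio $\alpha$ and uses $S(n)$ words of workspace, given read-only access to the adjacency matrix. Then Theorems 1.1 and 1.2 hold with ratio $(1+\varepsilon)\alpha$ and $S(n)$ additional words, needed only after the stream. Post-processing takes $\operatorname{poly}(n/\varepsilon)$ time, plus one run of the offline algorithm slowed by a factor $\operatorname{poly}(1/\varepsilon)$.*

Thus the black-box guarantee of [AKP25] holds with optimal space during the stream. With exhaustive search, the theorem gives a $(1+\varepsilon)$-approximation in optimal total space and exponential time.

The constant $1.3865$ comes from the rounding theorem of [GS26], whose proof is computer-assisted. We do not improve the offline ratio. Our polynomials in $1/\varepsilon$ have very large degree, so the results are theoretical. We do not treat general (incomplete) graphs.

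### 1.2 Technical overview

#### 1.2.1 Technical overview of our algorithms

Following Cambus et al. [CKL+24], we keep the whole neighborhood of a vertex with probability inversely proportional to its degree. We also compute a coarse $O(1)$-approximation. As in preclustering [CLLN23, CCL+24], cleaning the coarse solution produces near-cliques, called *atoms*, and the other vertices have total degree $O(\mathrm{OPT})$. We can therefore afford an error of a small fraction of the degree at each of those vertices.

Next we cover those vertices by *bags*, each built from a constant number of stored neighborhoods. Every vertex lies in constantly many bags, and a near-optimal clustering draws each cluster from one bag and at most one atom. This step is related to the localization lemma of [GS26], which also uses the density of cuts in an optimal cluster but reads the whole graph.

The central step learns the graph inside each bag. Two random rows of the current error matrix give a rank-two update whose expected progress is proportional to the trace of the fourth power of that matrix. After constantly many updates, the error has small spectral norm. Storing the updates takes constantly many bits per vertex. This is a sampling version of the energy arguments in [FK99, TTV09].

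The result is a simple unweighted surrogate graph with a linear-size description. Passing to such a graph is the de-sparsification idea of [AKP25], who build theirs explicitly with the ellipsoid method. Finally, we solve the cluster LP on the surrogate in linear space and round the solution. Our solver is a simple variant of the weight-update approach of [CCL+25], with projected gradient steps [Zin03] and the sampling method of [GGR98].

#### 1.2.2 Technical overview of our lower bounds

We superimpose $\Theta(\log n/\log(\alpha+1))$ random clusterings with geometrically growing cluster sizes. After the larger scales are deleted, the smaller ones act only as light noise. An approximate clustering then reveals $\Omega(n\log n)$ bits about the top remaining scale. This follows the augmented-indexing pattern used for sampling lower bounds, for example in [JST11].

### 1.3 Further related work

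**Correlation Clustering in streams.** Cut sparsifiers give a $(1+\varepsilon)$-approximation in $\tilde O(n)$ space and exponential time [ACG+21, BCMT23]. Comparing neighborhoods gives large constant ratios in polynomial time [CLM+21, AW22], and our coarse clustering adapts this idea.

**Sublinear time.** Cao et al. [CCL+25] solve the cluster LP in $\tilde O(n)$ time for fixed $\varepsilon$. Their algorithm is stated for query access to the input graph, which is no longer available once a stream has ended.

## 2 Preliminaries

**Notations.** We identify an instance with its graph $G$ of positive edges on $V=\{1,\dots,n\}$. Streams are fixed in advance and keep $G$ simple. We write $N_G[v]$ for the closed neighborhood of $v$. For the input graph, $N[v]=N_G[v]$ and $d_v=|N[v]|$.

A clustering is identified with a disjoint union of cliques. Let $\operatorname{dist}(G,G')$ count the pairs on which two graphs differ, so that $\operatorname{cost}_G(\mathcal C)=\operatorname{dist}(G,\mathcal C)$. The optimum for $G'$ is $\mathrm{OPT}(G')$, and $\mathrm{OPT}=\mathrm{OPT}(G)$. The map $\operatorname{clip}$ projects a real number onto $[0,1]$. Logarithms are binary. We may flip coins of a given bias, and all stored random bits count toward the space.

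**Fact 2.1.** *If $C$ is a cluster of an optimal clustering and $Z\subseteq C$, then at least $|Z||C\setminus Z|/2$ edges join $Z$ to $C\setminus Z$. In particular, $|N[v]\cap C|\ge|C|/2$ for every $v\in C$.*

Otherwise, splitting off $Z$ would lower the cost.

**Parameters.** Let $\theta=\Theta(\varepsilon)$ be sufficiently small, with $1/\theta$ an integer. Put
$$\eta=10^{-4},\qquad k=2\theta^{-4},\qquad\lambda=2\theta^{-2},\qquad L=\theta^{-13},$$
and let $T$ be the least power of two that is at least $(L^2/\theta)^{16}$. The notation $O(\cdot)$ in the proofs hides absolute constants. The tools we cite are stated in Appendix A.

## 3 The summary

The following object takes the place of a predictor. Unlike a predictor, it can be computed from the stream.

**Definition 3.1 (summary).** A *summary* of $G$ consists of all the degrees and three independent random parts.

1. A clustering $\mathcal P$ with $\mathbb E\operatorname{cost}_G(\mathcal P)\le500\cdot\mathrm{OPT}$.
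2. Independent uniform vectors $g_1,\dots,g_T\in\{\pm1\}^V$, with the sums $g_i(N[v])=\sum_{u\in N[v]}g_i(u)$ for all $i$ and $v$.
3. A list of $3T^2$ independent *layers*. In a layer, each vertex $x$ has an independent level $\ell_x\in\{0,\dots,J\}$, where $J=\lceil\log 2n\rceil$ and $\Pr[\ell_x\ge j]=2^{-j}$ for $0\le j\le J$. The layer provides $N[x]$ whenever $d_x\le2^{\ell_x}$.

**Lemma 3.2 (probe).** *Let $\emptyset\ne X\subseteq V$ and $\sigma\ge\max\{|X|,\max_{x\in X}d_x\}$ be independent of a layer. Using that layer, one can either fail or return some $x\in X$ together with $N[x]$. Every $x\in X$ is returned with the same known probability $\pi\ge1/(6\sigma)$.*

*Proof.* Let $j=\lceil\log\min\{\sigma,n\}\rceil$. Return $x$ if it is the only vertex of $X$ with level at least $j$. Its neighborhood is available because $d_x\le2^j$. Since $|X|\le2^j<2\sigma$, we have $\pi=2^{-j}(1-2^{-j})^{|X|-1}\ge1/(2e\sigma)$. ∎

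We call this a *probe of $X$ at scale $\sigma$*.

## 4 Our algorithm for complete graphs in dynamic streams

### 4.1 Offline version

**Overview.** The offline algorithm sees only a summary. Steps 1–3 build a surrogate graph $\tilde G$, and Steps 4–5 cluster it. Each use of layers below takes new ones. All atoms or bags processed at the same point share those layers. In total we use $2k+2T+2T^2\le3T^2$ layers.

**Step 1 (atoms).** Define
$$\delta_v=|N[v]\triangle\mathcal P(v)|,\qquad\hat\delta_v=\frac1T\sum_{i=1}^T\big(g_i(N[v])-g_i(\mathcal P(v))\big)^2,\qquad s_v=d_v+|\mathcal P(v)|.$$
For $Q\in\mathcal P$, let $Q^\circ=\{v\in Q:\hat\delta_v\le\eta|Q|,\ d_v\le2|Q|\}$. Declare $Q^\circ$ an *atom* if $|Q^\circ|\ge(1-\eta)|Q|$. Vertices outside atoms are *loose*. Let $U$ be the set of loose vertices, and put $W=\sum_{u\in U}s_u$.

A vertex $v$ of an atom is *faulty* if $\delta_v>2\eta|\mathcal P(v)|$. Let $G_1$ be obtained from $G$ by making every pair that contains a faulty vertex agree with $\mathcal P$. Then $G_1[U]=G[U]$.

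The algorithm does not know $G_1$. However, given $N[x]$ for an atom vertex $x$, it can compute $\delta_x$ and hence $N_{G_1}[x]\cap U$. This set is $\mathcal P(x)\cap U$ if $x$ is faulty, and $N[x]\cap U$ otherwise.

**Step 2 (bags).** We form an indexed family of subsets of $U$.

*Atom bags.* For an atom $K$ and $u\in U$, let $a_{uK}=|N_{G_1}[u]\cap K|$. Probe $K$ at scale $3|K|$ in $T$ layers, with $\pi$ as in Lemma 3.2. Let $\hat a_{uK}$ be the number of probes that return a $G_1$-neighbor of $u$, divided by $T\pi$. Set
$$B_K=\{u\in U:\ \hat a_{uK}\ge|K|/5,\ \ \theta^2s_u/2\le|K|\le2s_u\}.$$

*Hub bags.* For $u\in U$, let $\Gamma(u)=\{v\in N[u]\cap U:1/\lambda\le s_v/s_u\le\lambda\}$. Form two sets $H_1,H_2\subseteq U$ using $k$ layers for each. A vertex $x$ joins a set if $\ell_x\ge\lceil\log s_x\rceil$ in at least one of that set's layers, in which case $N[x]$ is available. For $w\in H_1$, set
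$$B_w=\Gamma(w)\cup\bigcup_{x\in\Gamma(w)\cap H_2}\Gamma(x).$$

*Trimming.* Discard $B_w$ if $|B_w|>\theta^{-6}s_w$. Then delete from all bags every vertex that lies in more than $L$ of them.

Let $K(B)$ be the atom of an atom bag $B$, and let $K(B)=\emptyset$ for a hub bag. Define
$$\sigma_B=\max\{|B|,\ |K(B)|,\ \max_{u\in B}s_u\}.$$
A clustering is *bagged* if there are pairwise disjoint sets $S_B\subseteq B$ such that its clusters are the nonempty sets $S_B\cup K(B)$, together with the remaining vertices as singletons.

**Step 3 (surrogate).** Order the bags. Assign each pair of distinct loose vertices that share a bag to the first bag they share. Let $A_B$ be the $B\times B$ adjacency matrix of the edges of $G$ assigned to $B$.

For each nonempty bag $B$, start from $X^1=0$. For $t=1,\dots,T^2$, write $R=A_B-X^t$ and do the following.

- Probe $B$ twice at scale $\sigma_B$. If either probe fails, put $D=0$.
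- Otherwise, let $x,x'$ be the returned vertices. Draw independent signs $\omega$ and $\xi_u,\zeta_u$ for $u\in B$, with means $R_{xx'}$, $R_{ux}$ and $R_{ux'}$, respectively. Put $D_{uv}=\omega(\xi_u\zeta_v+\zeta_u\xi_v)$ on pairs assigned to $B$, and $D_{uv}=0$ elsewhere.
- Set $X^{t+1}=\operatorname{clip}(X^t+D/T)$ entrywise.

Only the signs are stored. An entry of $X^t$ is computed by replaying its updates, and it is always a multiple of $1/T$.

Pick a uniform $t^*\in\{1,\dots,T^2\}$ and a $4$-wise independent uniform hash function $h$ from vertex pairs to $\{1,\dots,T\}$. Let $\tilde A_B$ be the $0/1$ matrix with zero diagonal that has a $1$ at $uv$ exactly when $h(uv)\le T\cdot X^{t^*}_{uv}$.

Estimate each $a_{uK}$ with $u\in B_K$ a second time, using $T$ new probes. Let $\tilde a_{uK}$ be the integer in $[0,|K|]$ nearest to this estimate. The edges of $\tilde G$ are:

- all pairs inside an atom;
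- the pairs given by the matrices $\tilde A_B$;
- the pairs joining each $u\in B_K$ to the first $\tilde a_{uK}$ vertices of $K$.

**Step 4 (cluster LP).** For $S\subseteq B$, consider the pairs in $S\cup K(B)$ that have an endpoint in $S$. Let $f_B(S)$ be the number of edges of $\tilde G$ among them minus the number of non-edges.

Start with $q_u^1=0$ for all $u\in U$. In round $t=1,\dots,T^2$, each bag uses Lemma A.4 to choose a set $S_B^t\subseteq B$ that approximately maximizes
$$f_B(S)-\sum_{u\in S}2Ls_uq_u^t.$$
Let $m_u^t$ be the number of sets chosen in this round that contain $u$. Set $q_u^{t+1}=\operatorname{clip}(q_u^t+(m_u^t-1)/T)$.

List all the sets $S_B^t\cup K(B)$, with multiplicity. Delete loose vertices from listed sets, or add singletons, until every vertex occurs exactly $T^2$ times. Weight $1/T^2$ on each nonempty listed set gives a feasible solution $z$ of the cluster LP for $\tilde G$. Round it by Theorem A.3 to obtain a clustering $\mathcal C_0$.

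**Step 5 (repair).** Starting from $\mathcal C_0$, apply the following moves as long as one of them lowers the cost in $\tilde G$:

- move one vertex to another cluster;
- *extract* an atom, that is, remove its vertices from their clusters and make it a cluster by itself.

Return the resulting clustering $\mathcal C$.

**Lemma 4.1.** *The offline algorithm satisfies $\mathbb E\operatorname{cost}_G(\mathcal C)\le(1.3865+O(\theta))\,\mathrm{OPT}$. Besides the summary, it uses $\operatorname{poly}(1/\theta)\cdot n$ words. It runs in $2^{\operatorname{poly}(1/\theta)}\operatorname{poly}(n)$ time.*

### 4.2 Implementation in dynamic streams

The degrees and part 2 of the summary take $O(Tn)$ counters. Part 1 is supplied by the next lemma, which is proved in Appendix B.1.

**Lemma 4.2.** *With $O(n\log n)$ words and polynomial time, a single-pass algorithm for dynamic streams can compute a clustering $\mathcal P$ that, with high probability, has expected cost at most $500\cdot\mathrm{OPT}$.*

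For part 3 we use the standard recovery of a set from its power sums (see, e.g., [EG11]). Fix a prime $p\in(n,2n]$. In each layer, vertex $x$ maintains
$$\sum_{u\in N[x]}u^i\bmod p,\qquad 1\le i\le\min\{2^{\ell_x},n\}.$$
If $d_x\le2^{\ell_x}$, Newton's identities recover $\prod_{u\in N[x]}(Y-u)\in\mathbb F_p[Y]$, because $d_x<p$. Its roots give $N[x]$. This takes polynomial time and $O(n)$ words, and it never fails.

*Proof of Theorem 1.1.* We have $\mathbb E\,2^{\ell_x}\le J+1$. If the layers would need more than $3T^2n(J+1)/\theta$ power sums, we do not store them and simply return $\mathcal P$. Otherwise we run the offline algorithm.

By Markov's inequality, the first case has probability at most $\theta$, and it is independent of $\mathcal P$. Condition on the high-probability event of Lemma 4.2. Costs are nonnegative, so the expected cost exceeds the bound in Lemma 4.1 by at most $500\theta\cdot\mathrm{OPT}$. Taking $\theta$ to be a small multiple of $\varepsilon$ proves the theorem. ∎

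**Remark.** The ratio itself can be made to hold with high probability, at the price of a factor $O(\varepsilon^{-1}\log n)$ in space. Run that many independent copies. By Markov's inequality, with high probability one of them is within a factor $1+\varepsilon$ of the bound. To select it, estimate each cost $\frac12\sum_v|N[v]\triangle\mathcal C(v)|$ with an independent sign sketch (Lemma A.2).

### 4.3 Analysis of the offline algorithm

We state five lemmas and then combine them. Their proofs are in Appendix B.

Call a nonempty set $K$ *tight* in a graph $G'$ if $|N_{G'}[v]\triangle K|\le|K|/20$ for all $v\in K$.

**Lemma 4.3.** *Let $K$ be tight in $G'$. Suppose that a clustering of $G'$ cannot be improved by moving one vertex or by extracting $K$. Then $K$ lies in a cluster of size at most $1.2|K|$.*

**Lemma 4.4.** *We have $\mathbb EW=O(\mathrm{OPT})$ and $\mathbb E\operatorname{dist}(G,G_1)=O(\mathrm{OPT}/T)$. Moreover, $|N_{G_1}[u]|\le s_u$ for every vertex $u$, and $|N_{G_1}[v]\triangle K|\le4\eta|K|$ for every atom $K$ and $v\in K$.*

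In the next three lemmas, expectations are conditioned on all earlier steps. Let $\mathcal C^*$ be a bagged clustering of minimum cost in $G_1$.

**Lemma 4.5.** *The bags have the following properties.*

1. *Each $u\in U$ lies in at most $L$ bags, and $\sigma_B\le Ls_u$ for $u\in B$. Hence $\sum_B|B|\sigma_B\le L^2W$.*
2. *For every atom $K$, we have $|B_K|\le|K|/20$.*
3. *$\mathbb E\operatorname{cost}_{G_1}(\mathcal C^*)\le\mathrm{OPT}(G_1)+O(\theta)W$.*

Let $G_2$ be the graph that $\tilde G$ imitates. Its edges are the pairs inside atoms, the pairs given by the matrices $A_B$, and the edges of $G_1$ between each $B_K$ and $K$.

**Lemma 4.6.** *There is a random variable $\Delta$ with $\mathbb E\Delta=O(\theta)W$ such that $|\operatorname{cost}_{G_2}(\mathcal D)-\operatorname{cost}_{\tilde G}(\mathcal D)|\le\Delta$ simultaneously for all clusterings $\mathcal D$ that split no atom.*

**Lemma 4.7.** *The expected cluster-LP value of $z$ is at most $\operatorname{cost}_{\tilde G}(\mathcal C^*)+O(\theta)W$.*

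*Proof of Lemma 4.1.* **Approximation guarantee.** Let $\alpha=1.3865$. Lemma 4.7 and Theorem A.3 give, conditioned on Steps 1–3,
$$\mathbb E\operatorname{cost}_{\tilde G}(\mathcal C_0)\le\alpha\big(\operatorname{cost}_{\tilde G}(\mathcal C^*)+O(\theta)W\big).\tag{1}$$

In $\tilde G$, an atom $K$ is a clique whose outside neighbors all lie in $B_K$. It is therefore tight by Lemma 4.5(2), and by Lemma 4.3 the output $\mathcal C$ splits no atom. Put $\varphi=\operatorname{dist}(G_1,G_2)$. The triangle inequality and Lemma 4.6 give
$$\operatorname{cost}_G(\mathcal C)\le\operatorname{cost}_{\tilde G}(\mathcal C_0)+\Delta+\varphi+\operatorname{dist}(G,G_1).\tag{2}$$

The graphs $G_1$ and $G_2$ can differ only on four kinds of pairs:

- pairs inside an atom;
- pairs between two atoms;
- pairs of loose vertices that share no bag;
- pairs between an atom $K$ and $U\setminus B_K$.

Every bagged clustering agrees with $G_2$ on all these pairs. Hence $\operatorname{cost}_{G_2}(\mathcal C^*)=\operatorname{cost}_{G_1}(\mathcal C^*)-\varphi$, and
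$$\operatorname{cost}_{\tilde G}(\mathcal C^*)\le\operatorname{cost}_{G_1}(\mathcal C^*)-\varphi+\Delta.\tag{3}$$

When we combine (1)–(3), the coefficient of $\varphi$ is $1-\alpha\le0$. Using Lemmas 4.4–4.6 and $\mathrm{OPT}(G_1)\le\mathrm{OPT}+\operatorname{dist}(G,G_1)$, we obtain
$$\mathbb E\operatorname{cost}_G(\mathcal C)\le\alpha\big(\mathrm{OPT}+2\,\mathbb E\operatorname{dist}(G,G_1)+O(\theta)\,\mathbb EW\big)\le\alpha(1+O(\theta))\,\mathrm{OPT}.$$

**Space and time.** In Step 2, we generate the bags one at a time to count memberships. We then generate them again and store their trimmed versions, whose total size is at most $Ln$.

Step 3 stores $O(T^2Ln)$ signs, at most $Ln$ integers $\tilde a_{uK}$, and the hash function. An adjacency query to $\tilde G$ then takes $\operatorname{poly}(T)$ time.

The list in Step 4 has total size $O(T^2Ln)$. The two procedures in Theorem A.3 need only this list, adjacency queries and $O(n)$ further words, since each marginal $y_{uv}$ can be recomputed from the list. The first procedure amounts to scanning the list in random order.

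Step 5 makes at most $n^2$ moves, each found by a search in $O(n)$ words. Everything except Lemma A.4 takes $\operatorname{poly}(n,T)$ time. ∎

*Proof of Theorem 1.4.* Replace Step 4 by a run of the given algorithm on $\tilde G$. Inequality (1) then holds with that algorithm's ratio $\alpha$. The rest of the proof used only $\alpha\ge1$. The summary is maintained as in Section 4.2 or Section 5. ∎

## 5 Our algorithm for complete graphs in insertion-only streams

Only the way we maintain the summary changes. We obtain $\mathcal P$ from Theorem A.1(2). In each layer, vertex $x$ stores its current neighborhood explicitly and discards it for good once its size exceeds $2^{\ell_x}$.

*Proof of Theorem 1.2.* Let $d_x(\tau)$ be the size of $N[x]$ after $\tau$ insertions, and let $j_x(\tau)=\lceil\log d_x(\tau)\rceil$. In a given layer, $x$ stores at most
$$M_x(\tau)=2^{j_x(\tau)}\cdot\mathbf 1[\ell_x\ge j_x(\tau)]$$
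vertices at time $\tau$.

The sequence $j_x(\tau)$ is deterministic and nondecreasing. Also, $\Pr[\ell_x\ge j'\mid\ell_x\ge j]=2^{j-j'}$ for $j\le j'\le J$. So $M_x$ is a nonnegative martingale that starts at $1$. These martingales are independent over all vertices and layers, so their sum is a nonnegative martingale that starts at $3T^2n$.

By Doob's maximal inequality, the sum ever exceeds $3T^2n/\theta$ with probability at most $\theta$. In that case we drop the layers and return $\mathcal P$ at the end. As before, this adds at most $500\theta\cdot\mathrm{OPT}$ to the expected cost in Lemma 4.1. ∎

## 6 Our lower bounds

*Proof of Theorem 1.3.* Assume that $n$ is large. Let $\nu$ be the largest power of two with $2\nu\le n$. We use $\nu$ *anchor* vertices and $\nu$ *payload* vertices, and leave the others isolated. Let $\kappa$ be the least power of two that is at least $20(\alpha+1)$. The *scales* are the integers $j\ge0$ with $b_j:=\kappa^j\le\sqrt\nu$. There are $\Omega(\log n/\log(\alpha+1))$ of them.

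**The instance.** For each scale $j$, fix a partition of the anchors into blocks of size $b_j$. Every payload vertex chooses one of these blocks uniformly, independently over vertices and scales. Let $Z_j$ be the vector of choices at scale $j$.

Let $\mathcal Q_j$ be the clustering that groups each block with the payload vertices that chose it, and keeps the unused vertices as singletons. Let $E_j$ be the set of pairs that lie in one cluster of $\mathcal Q_j$ and have a payload endpoint.

Alice inserts $\bigcup_jE_j$ and sends the memory state $M$ to Bob. Bob is given a scale $j$ and the vectors $Z_{>j}$. He deletes $\bigcup_{i>j}E_i$ and inserts all pairs inside the blocks of scale $j$. This is a valid dynamic stream. Let $G$ be its final graph.

**Decoding.** The graph $G$ differs from $\mathcal Q_j$ only on pairs in $\bigcup_{i<j}E_i$ or in $\bigcup_{i>j}(E_i\cap E_j)$. There are at most $1.5\nu^2$ possible pairs. Each belongs to $E_i$ with probability $b_i/\nu$, independently over $i$. Therefore
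$$\mathbb E\operatorname{cost}_G(\mathcal Q_j)\le1.5\nu\sum_{i<j}b_i+1.5b_j\sum_{i>j}b_i\le1.5\nu b_j\Big(\frac1{\kappa-1}+\frac2{\sqrt\nu}\Big)\le\frac{\nu b_j}{6(\alpha+1)}.$$

From the output $\mathcal C$, Bob guesses that a payload vertex $v$ chose the block that has the most vertices in $\mathcal C(v)$. Suppose this guess is wrong. If the true and guessed blocks have $a$ and $a'\ge a$ vertices in $\mathcal C(v)$, then $\mathcal C$ and $\mathcal Q_j$ differ on at least $(b_j-a)+a'\ge b_j$ pairs between $v$ and the anchors.

When the algorithm succeeds, $\operatorname{dist}(\mathcal C,\mathcal Q_j)\le(\alpha+1)\operatorname{cost}_G(\mathcal Q_j)$. Hence the expected fraction of wrong guesses is at most $1/3+1/6=1/2$.

**Information.** Let $r$ be the algorithm's random string. Fano's inequality, applied to each payload vertex, gives
$$I(Z_j;M\mid Z_{>j},r)\ge\nu\big(\tfrac12\log(\nu/b_j)-1\big)\ge\nu\big(\tfrac14\log\nu-1\big).$$
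By the chain rule, the sum of these quantities over all scales is at most $H(M\mid r)$. This proves the bound for dynamic streams. Using only the scale $j=0$ requires no deletions and proves the bound for insertion-only streams. ∎

## A Additional technical preliminaries

**Pivot algorithms.** Pivot repeatedly picks a uniformly random unclustered vertex and clusters it with its unclustered neighbors. With adjacency queries it needs $O(n)$ words.

**Theorem A.1.** *(1) Pivot has expected ratio $3$ [ACN08]. (2) In insertion-only streams, a single-pass polynomial-time algorithm achieves expected ratio $9$ with $O(n)$ words [CM23].*

**Sign sketches.**

**Lemma A.2 ([AMS99, Ach03]).** *Fix $x\in\mathbb R^n$, and let $g_1,\dots,g_t$ be independent uniform sign vectors. The estimate $\frac1t\sum_i\langle g_i,x\rangle^2$ has mean $\|x\|^2$ and variance at most $2\|x\|^4/t$. For $\gamma\in(0,1)$, it lies in $(1\pm\gamma)\|x\|^2$ with probability at least $1-2e^{-\Omega(\gamma^2t)}$.*

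**The cluster LP.** A feasible solution assigns weights $z_S\ge0$ to the nonempty sets $S\subseteq V$, with $\sum_{S\ni v}z_S=1$ for every $v$. Let $y_{uv}=\sum_{S\supseteq\{u,v\}}z_S$. The value of $z$ is
$$\sum_{uv\in E^+}(1-y_{uv})+\sum_{uv\in E^-}y_{uv}.$$
The following two procedures each repeat their step until all vertices are clustered.

- *Cluster-based rounding.* Draw $S$ with probability proportional to $z_S$, and make its unclustered vertices a cluster.
- *Conditional pivot rounding.* Draw a uniform unclustered pivot $u$, and draw $S\ni u$ with probability $z_S$. Each other unclustered vertex $v$ joins $u$ independently, with a probability that is a fixed explicit function of the sign of $uv$, the value $y_{uv}$ and the indicator $\mathbf 1[v\in S]$.

**Theorem A.3 ([GS26, Theorem 1.3 and Section 3.2], randomized form).** *With the joining probabilities of [GS26], for every instance and every feasible $z$, the cheaper of the two outputs has expected cost at most $1.3865$ times the value of $z$.*

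The roundings in the corrected version of [CCL+24] have the same form. Using them instead gives Theorems 1.1 and 1.2 with the constant $1.485$, or with $1.56$ from an analytic proof.

**Dense quadratic maximization.** The next lemma is the sampling method of [GGR98]. We include its proof to account for the space.

**Lemma A.4.** *Let $F(S)=\sum_{\{u,v\}\subseteq S}M_{uv}+\sum_{u\in S}c_u$ for $S\subseteq B$. Here $|B|=b$, and $M$ is symmetric with zero diagonal and entries in $[-1,1]$. Given access to the coefficients, one can find $S$ with $\mathbb EF(S)\ge\max F-2b^2/T$, using $O(b+T^3)$ words and $2^{T^3}\operatorname{poly}(b,T)$ time.*

*Proof.* Split $B$ into parts $B_1,\dots,B_T$ of size at most $\lceil b/T\rceil$. For each $i$, draw a list $Y_i$ of $T^2$ independent uniform elements of $B$. For every choice of sublists $Y_i'\subseteq Y_i$, form a candidate set. It contains $u\in B_i$ exactly when
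$$\hat e_u:=c_u+\frac b{T^2}\sum_{v\in Y_i'}M_{uv}>0.$$
Evaluate the candidates one at a time and return the best.

For the analysis, let $S_0$ maximize $F$. Obtain $S_i$ from $S_{i-1}$ by deciding the part $B_i$ again according to this rule, with $Y_i'=Y_i\cap S_{i-1}$. Then $S_T$ is one of the candidates.

The list $Y_i$ is independent of $S_{i-1}$. So for $u\in B_i$, the value $\hat e_u$ estimates $e_u=c_u+\sum_{v\in S_{i-1}}M_{uv}$ with expected absolute error at most $b/T$. Every changed decision follows the sign of $\hat e_u$. Expanding the quadratic therefore gives
$$F(S_i)-F(S_{i-1})\ge-\sum_{u\in B_i}|\hat e_u-e_u|-\binom{|B_i|}2.$$
Summing over $i$ bounds the expected loss by $b^2/T+b^2/(2T)$. ∎

## B Omitted proofs of Section 4

### B.1 Proof of Lemma 4.2

Maintain the degrees and the sums $g(N[v])$ for $O(\log n)$ new sign vectors $g$. Apply Lemma A.2 with $\gamma=1/3$ to the differences of neighborhood vectors, and scale the estimates by $3/2$. With high probability, we can then compute for all $u,v$ a number $\rho_{uv}$ with
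$$|N[u]\triangle N[v]|\le\rho_{uv}\le2|N[u]\triangle N[v]|.$$
Condition on this event.

Call distinct vertices $u,v$ *similar* if $\rho_{uv}\le\min\{d_u,d_v\}/2$. Call $u$ *crowded* if it is similar to more than $4d_u$ vertices. Let $G_0$ consist of the similar pairs that have no crowded endpoint. We obtain $\mathcal P$ by running Pivot on $G_0$, computing adjacencies on demand.

Let $\mathcal O$ be optimal for $G$. Call $u$ *good* if $|N[u]\triangle\mathcal O(u)|\le d_u/10$, and *bad* otherwise. A good vertex has $0.9d_u\le|\mathcal O(u)|\le1.1d_u$. We make three observations.

1. *Two good vertices in one cluster are similar.* Their degrees differ by a factor of at most $11/9$. So $|N[u]\triangle N[v]|\le(d_u+d_v)/10\le\min\{d_u,d_v\}/4$.
2. *If $u$ is good, $C=\mathcal O(u)$, and $v\notin C$ is similar to $u$, then $v$ is bad and has at least $|C|/3$ neighbors in $C$.* Indeed, $|N[v]\triangle C|\le0.6d_u\le\frac23|C|$, which gives the second claim. Also $d_v\le1.5d_u\le\frac53|C|$, so $|N[v]\cap C|\ge d_v/5$.
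3. *If a cluster $C$ contains a good crowded vertex, then at least $\frac23|C|^2$ edges leave $C$.* That vertex is similar to more than $2|C|$ vertices outside $C$, and observation 2 applies to each.

By Fact 2.1, a bad vertex $u$ lies in at most $4d_u+2d_u\le60|N[u]\triangle\mathcal O(u)|$ pairs on which $G_0$ and $\mathcal O$ differ. This accounts for at most $120\cdot\mathrm{OPT}$ pairs.

By observations 1 and 2, every other differing pair lies inside a cluster that contains a good crowded vertex. By observation 3, there are at most $1.5\cdot\mathrm{OPT}$ such pairs. Hence $\operatorname{dist}(G_0,\mathcal O)\le122\cdot\mathrm{OPT}$. Theorem A.1(1) and the triangle inequality give
$$\mathbb E\operatorname{cost}_G(\mathcal P)\le(3\cdot122+122+1)\,\mathrm{OPT}\le500\cdot\mathrm{OPT}.\qquad∎$$

### B.2 Proof of Lemma 4.3

Let $\mathcal D$ be the clustering, and let $\mathcal D'$ be the result of extracting $K$. They differ only on pairs that meet $K$. Among those pairs, $\mathcal D'$ has at most $|K|^2/20$ disagreements with $G'$. The same holds for $\mathcal D$, since extraction is not an improvement. So $\operatorname{dist}(\mathcal D,\mathcal D')\le|K|^2/10$.

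It follows that $\sum_{v\in K}|\mathcal D(v)\triangle K|\le|K|^2/5$. Thus some cluster $C$ of $\mathcal D$ satisfies $|C\triangle K|\le|K|/5$.

Suppose that $u\in K\setminus C$. Then $|N_{G'}[u]\triangle C|\le|K|/4$. The vertex $u$ currently has at least $|N_{G'}[u]\cap C|\ge0.8|K|-0.25|K|$ disagreements. After moving to $C$, it would have at most $0.25|K|$, a contradiction. Hence $K\subseteq C$ and $|C|\le1.2|K|$. ∎

### B.3 Proof of Lemma 4.4

Condition on $\mathcal P$, and recall that $\sum_v\delta_v=2\operatorname{cost}_G(\mathcal P)$.

Each $v\in Q\setminus Q^\circ$ satisfies $|Q|\le\hat\delta_v/\eta+\delta_v$, because $d_v>2|Q|$ implies $\delta_v>|Q|$. The cluster $Q$ has at most $|Q\setminus Q^\circ|/\eta$ loose vertices. Since $s_u\le2|\mathcal P(u)|+\delta_u$, we get
$$W\le\frac2\eta\sum_v\Big(\frac{\hat\delta_v}\eta+\delta_v\Big)+\sum_v\delta_v.$$
By Lemma A.2, the right side has expectation $O(\operatorname{cost}_G(\mathcal P))$.

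A faulty vertex has $\hat\delta_v<\delta_v/2$. By Chebyshev's inequality, this has probability at most $8/T$. Correcting the pairs at $v$ changes at most $\delta_v$ of them. Hence $\mathbb E\operatorname{dist}(G,G_1)\le16\operatorname{cost}_G(\mathcal P)/T$. Averaging over $\mathcal P$ proves the first two claims.

Finally, $N_{G_1}[u]\subseteq N[u]\cup\mathcal P(u)$, so $|N_{G_1}[u]|\le s_u$. For $v$ in an atom $K=Q^\circ$, we have $|N_{G_1}[v]\triangle Q|\le2\eta|Q|$ whether or not $v$ is faulty. Thus $|N_{G_1}[v]\triangle K|\le3\eta|Q|\le4\eta|K|$. ∎

### B.4 Proof of Lemma 4.5

The probes of an atom $K=Q^\circ$ are valid, because its vertices have degree at most $2|Q|\le3|K|$. They have $\pi\ge1/(18|K|)$. Therefore
$$\mathbb E\hat a_{uK}=a_{uK},\qquad\operatorname{Var}(\hat a_{uK})\le18|K|^2/T.\tag{4}$$

**Parts 1 and 2.** A probed vertex of $K$ has at most $4\eta|K|$ loose neighbors in $G_1$. So we always have $\sum_{u\in U}\hat a_{uK}\le72\eta|K|^2$. This gives $|B_K|\le360\eta|K|\le|K|/20$.

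For $u$ in an atom bag $B=B_K$, we get $\sigma_B\le2|K|/\theta^2\le4s_u/\theta^2$. For $u$ in a retained hub bag $B=B_w$, the ratio $s_u/s_w$ lies in $[\lambda^{-2},\lambda^2]$. Hence $\sigma_B\le\theta^{-6}s_w\le4\theta^{-10}s_u$. Both bounds are at most $Ls_u$. Trimming ensures that each vertex lies in at most $L$ bags.

**Trimming is rare.** Each $x\in U$ joins each of $H_1,H_2$ independently, with a probability $p_x$ that satisfies
$$1-e^{-k/(2s_x)}\le p_x\le k/s_x.\tag{5}$$
Since $|\Gamma(x)|\le s_x$, the untrimmed bag of $w\in H_1$ has $\mathbb E[|B_w|\mid H_1]\le(k+1)s_w$. So, conditioned on $H_1$, this bag is discarded with probability $O(\theta)$.

The relation $v\in\Gamma(u)$ is symmetric, and $\sum_{x\in\Gamma(u)}p_x\le k\lambda$. Thus $u$ lies in at most $k\lambda+(k\lambda)^2$ untrimmed hub bags in expectation. By (4) and Markov's inequality, its expected number of untrimmed atom bags is at most
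$$\sum_{K:\,|K|\ge\theta^2s_u/2}\frac{5a_{uK}}{|K|}\le\frac{10}{\theta^2}.$$
The total is $O(\theta^{-12})$. So $u$ is deleted from all bags with probability $O(\theta)$.

**Part 3.** Let $\mathcal O$ be optimal for $G_1$. Atoms are tight in $G_1$ by Lemma 4.4. By Lemma 4.3, each atom forms a strict majority of a cluster of $\mathcal O$, so no cluster meets two atoms.

For each cluster $C$ we choose at most one bag, and distinct clusters will receive distinct bags. The loose vertices of $C$ outside the chosen bag are *lost*, and we make them singletons. The result is a bagged clustering.

Losing $u$ costs at most $|C|$, and $|C|\le2s_u$ by Fact 2.1 and Lemma 4.4. It suffices to bound the expected loss in each cluster by $O(\theta)\sum_{u\in C\cap U}s_u$.

Call $u\in C\cap U$ *heavy* if $s_u>|C|/\theta^2$, and *light* otherwise. Losing a heavy vertex costs at most $\theta^2s_u$, which is within the bound.

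*Case 1: $C$ contains an atom $K$.* Choose $B_K$. Since $|C|\le1.2|K|$, Fact 2.1 shows that each $u\in C\setminus K$ has
$$a_{uK}\ge|C|/2-|C\setminus K|\ge0.4|K|.$$
A light vertex $u$ also satisfies $\theta^2s_u/2\le|K|\le2s_u$. By (4), $\Pr[\hat a_{uK}<|K|/5]=O(1/T)$. Allowing for trimming, $u$ is lost with probability $O(\theta)$.

*Case 2: $C\subseteq U$.* If at least $\theta|C|$ vertices are heavy, choose no bag. The loss is then at most $|C|^2\le\theta\sum_{u\in C}s_u$. So assume that fewer than $\theta|C|$ vertices are heavy.

Light vertices have $|C|/2\le s_u\le|C|/\theta^2$. Hence any two adjacent light vertices $u,v$ satisfy $v\in\Gamma(u)$. By (5), a fixed set of at least $\theta|C|$ light vertices misses $H_i$ with probability at most $e^{-k\theta^3/2}\le\theta$.

Thus, except with probability $\theta$, the set $H_1$ contains a light vertex of $C$. Let $w$ be the first such vertex, and choose $B_w$ unless it is discarded.

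Put $Y=N[w]\cap C$, so that $|Y|\ge|C|/2$. Let $Z$ be the set of vertices in $C\setminus Y$ with fewer than $2\theta|C|$ neighbors in $Y$. Each vertex of $Z$ has at most $2\theta|C|+|C|/2-|Z|$ neighbors in $C\setminus Z$. If $Z\ne\emptyset$, Fact 2.1 gives
$$(|C|-|Z|)/2\le2\theta|C|+|C|/2-|Z|.$$
So $|Z|\le4\theta|C|$. Losing all of $Z$ costs at most $4\theta|C|^2\le8\theta\sum_{u\in C}s_u$.

A light vertex of $Y$ lies in $\Gamma(w)$, and hence in the untrimmed bag $B_w$. A light vertex $u\in C\setminus(Y\cup Z)$ has at least $\theta|C|$ light neighbors in $Y$. The set $H_2$ is independent of $H_1$, so one of these neighbors is in $H_2$ except with probability $\theta$. In that case $u$ also lies in the untrimmed bag.

A union bound with the two trimming events shows that each light vertex is lost while outside $Z$ with probability $O(\theta)$. ∎

### B.5 Proof of Lemma 4.6

Fix a nonempty bag $B$, and write $b=|B|$ and $\sigma=\sigma_B\ge b$. For a symmetric matrix $R$, let $\|R\|_4=(\operatorname{tr}R^4)^{1/4}$. This is a norm, and it dominates the spectral norm.

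**The updates.** Let $R_t=A_B-X^t$. This matrix is symmetric, has entries in $[-1,1]$, and vanishes outside the pairs assigned to $B$. Condition on $R_t=R$. Each ordered pair $(x,x')$ is returned with probability $\pi^2\ge1/(36\sigma^2)$. Hence
$$\mathbb E\langle R,D\rangle=2\pi^2\sum_{x,x',u,v\in B}R_{xx'}R_{ux}R_{vx'}R_{uv}=2\pi^2\operatorname{tr}R^4.$$
Also $\|D\|_F^2\le4b^2$, and clipping moves no entry away from $A_B$. Therefore
$$\mathbb E\|R_{t+1}\|_F^2\le\mathbb E\|R_t\|_F^2-\frac{4\pi^2}T\,\mathbb E\operatorname{tr}R_t^4+\frac{4b^2}{T^2}.$$
Sum over the $T^2$ rounds and use $\|R_1\|_F^2\le b^2$. This gives
$$\mathbb E\operatorname{tr}R_{t^*}^4\le\frac{5b^2}{4\pi^2T}\le\frac{45\sigma^4}T,\qquad\text{so}\qquad\mathbb E\|R_{t^*}\|_4=O(T^{-1/4})\,\sigma.\tag{6}$$

**Rounding to a simple graph.** Condition on $X=X^{t^*}$, and put $R=R_{t^*}$ and $E=\tilde A_B-X$. The matrix $E$ has zero diagonal. Its entries above the diagonal are $4$-wise independent, have mean zero, and lie in $[-1,1]$. Moreover,
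$$\mathbb EE_{uv}^2=X_{uv}(1-X_{uv})\le|R_{uv}|.$$

A closed walk $(u_1,u_2,u_3,u_4)$ contributes to $\mathbb E\operatorname{tr}E^4$ only if $u_1=u_3$ or $u_2=u_4$. Applying Cauchy–Schwarz first to the entries of $R$ and then to its eigenvalues, we obtain
$$\mathbb E\operatorname{tr}E^4\le2b\sum_{u,v}|R_{uv}|\le2b^2\|R\|_F\le2b^{9/4}\|R\|_4.$$
By (6) and $\sigma\ge\max\{b,1\}$, the unconditional expectation is $O(T^{-1/4})\sigma^4$. Jensen's inequality and the triangle inequality now give
$$\mathbb E\|A_B-\tilde A_B\|_4=O(T^{-1/16})\,\sigma_B.\tag{7}$$

**Costs.** Let $\mathcal D$ be a clustering that splits no atom. Let $M$ be its $0/1$ same-cluster matrix on $B$, with unit diagonal, and let $\mathbf J$ be the all-ones matrix. The pairs assigned to $B$ contribute
$$\tfrac12\langle A_B-\tilde A_B,\ \mathbf J-2M\rangle$$
to $\operatorname{cost}_{G_2}(\mathcal D)-\operatorname{cost}_{\tilde G}(\mathcal D)$. Both $M$ and $\mathbf J$ are positive semidefinite with trace $b$. So this contribution has absolute value at most $\frac32b\|A_B-\tilde A_B\|_4$.

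For $u\in B_K$, the vertex $u$ is clustered either with all of $K$ or with none of it. The pairs between $u$ and $K$ therefore contribute at most $|a_{uK}-\tilde a_{uK}|$ in absolute value. Since $a_{uK}$ is an integer in $[0,|K|]$, rounding the second estimate at most doubles its error. By (4), $\mathbb E|a_{uK}-\tilde a_{uK}|=O(|K|/\sqrt T)$.

The two graphs agree on all other pairs. So we may take
$$\Delta=\frac32\sum_B|B|\,\|A_B-\tilde A_B\|_4+\sum_K\sum_{u\in B_K}|a_{uK}-\tilde a_{uK}|.$$
By (7) and Lemma 4.5(1),
$$\mathbb E\Delta=O(T^{-1/16})\sum_B|B|\sigma_B\le O(T^{-1/16})L^2W=O(\theta)W.\qquad∎$$

### B.6 Proof of Lemma 4.7

Let $c_0$ be the number of edges of $\tilde G$ that are not inside an atom. Let the disjoint sets $S_B^*$ describe $\mathcal C^*$, and put $f^*=\sum_Bf_B(S_B^*)$. Then $\operatorname{cost}_{\tilde G}(\mathcal C^*)=c_0-f^*$.

In round $t$, compare each chosen set $S_B^t$ with $S_B^*$ using Lemma A.4. The sets $S_B^*$ are disjoint, the values $q_u^t$ are nonnegative, and $\sum_B|B|^2\le L^2W$. Hence
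$$\mathbb E\Big[\sum_Bf_B(S_B^t)-\sum_{u\in U}2Ls_uq_u^t(m_u^t-1)\Big]\ge f^*-\frac{2L^2W}T.\tag{8}$$

For every $q\in[0,1]$, the update rule and $|m_u^t-1|\le L$ give
$$(q_u^{t+1}-q)^2\le(q_u^t-q)^2-\frac2T(q-q_u^t)(m_u^t-1)+\frac{L^2}{T^2}.$$
Let $\bar m_u$ be the average of $m_u^t$ over the rounds. Sum the last inequality over $t$, taking $q=1$ if $\bar m_u>1$ and $q=0$ otherwise. We obtain
$$(\bar m_u-1)_+\le\frac1{T^2}\sum_tq_u^t(m_u^t-1)+\frac{L^2}T.\tag{9}$$

Let $\bar f=T^{-2}\sum_{t,B}f_B(S_B^t)$. Averaging (8) over $t$ and applying (9) yields
$$\mathbb E\Big[\bar f-\sum_{u\in U}2Ls_u(\bar m_u-1)_+\Big]\ge f^*-\frac{4L^3W}T\ge f^*-O(\theta)W.\tag{10}$$

Step 4 deletes $u$ from exactly $T^2(\bar m_u-1)_+$ listed sets. Each deletion lowers the corresponding $f_B$ by at most $|B|+|K(B)|\le2Ls_u$. So the value of $\bar f$ after the deletions is at least the quantity inside the expectation in (10).

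Each atom occurs in exactly $T^2$ listed sets, and the added singletons contain no pairs. The LP value of $z$ is therefore $c_0$ minus the value of $\bar f$ after the deletions. Its expectation is at most $c_0-f^*+O(\theta)W$, as claimed. ∎
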